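\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{coro}[subsubsection]{Corollary}
\newtheorem{atheorem}{Theorem}[section]
\newtheorem{aprop}[atheorem]{Proposition}
\theoremstyle{remark}
\newtheorem{aremark}[atheorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
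\newcommand{\Rt}{\widetilde{\mathcal{R}}}
\newcommand{\bbb}{\mathfrak{b}}
\renewcommand{\ggg}{\mathfrak{g}}
\newcommand{\hhh}{\mathfrak{h}}
\renewcommand{\lll}{\mathfrak{l}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\nnn}{\mathfrak{n}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\uuu}{\mathfrak{u}}
\newcommand{\car}{\mathfrak{c}}
\newcommand{\ee}{\mathbf{e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\setcounter{tocdepth}{1}

\title[Cuspidal representations and Hitchin's moduli spaces]{Counting cuspidal automorphic representations by Hitchin's moduli spaces, without the trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split semisimple group over the function field of a curve over $\mathbb{F}_q$. A theorem of H.~Yu expresses the number of cuspidal automorphic representations of $G$ with prescribed Deligne--Lusztig types through the $\mathbb{F}_q$-points of Hitchin moduli stacks. We give a short proof that does not use the Arthur--Selberg trace formula. It rests on an identity of finite sums attached to a single bundle and on a count of lattice points in polytopes. The proof shows that when $G$ is not simply connected, the formula needs an additional term, which comes from unramified coverings of the curve. We determine this term and show by an example that it cannot be omitted.
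\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $k=\mathbb{F}_q$, with function field $F$. Drinfeld \cite{Dr} found that the number of irreducible $\ell$-adic local systems of rank two on $X_{\bar k}$ fixed by Frobenius behaves like the number of points of a variety. Deligne \cite{De} conjectured that this persists in higher rank and with ramification. On the automorphic side the question makes sense for any split semisimple group $G$. Yu \cite[Theorem 1.1]{Yu} treated it for regular local types of depth zero, and his answer involves the Hitchin moduli stacks of $G$ and of certain subgroups. The case of $GL_n$ is in \cite{Yu2}.

Yu's proof uses a modification of Arthur's truncated trace formula, both for $G$ and for its Lie algebra. It needs a descent of the geometric side to centralizers, a local-global principle for conjugacy classes, the commutativity of some Hecke algebras, and the expression of Hitchin fibers by weighted orbital integrals due to Chaudouard and Laumon \cite{CL}. The purpose of this article is to prove the theorem without these tools.

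There are precedents for working with one bundle at a time. For $GL_n$ with split generic ramification, Arinkin reduces the problem to counting indecomposable parabolic bundles \cite[Th\'eor\`eme 3.5]{De}. Indecomposable bundles are related to Higgs bundles by Serre duality. This idea comes from the work of Crawley-Boevey and Van den Bergh on quivers \cite{CBVdB}. It is developed in \cite{Sch,DGT,Le} for $GL_n$, and by Jakob and Yun \cite{JY} for reductive groups. The link with stable Higgs bundles is obtained in \cite{JY} by deforming a generic residue, in large characteristic. In Yu's theorem, however, the local tori need not be split, the residues need not be generic, and the characteristic is only assumed to be very good. Decomposable bundles then contribute on both sides. We handle them by an alternating sum over Levi subgroups.

\subsection{Main theorem}
Throughout, $G$ is split and semisimple of rank $r$ over $k$, and the characteristic $p$ is very good for $G$. Let $T$ be a split maximal torus and $W$ its Weyl group. Let $S$ be a finite set of closed points of $X$ containing a point $\infty$ of degree one, and put $S'=S-\{\infty\}$. We write $F_v$, $\ooo_v$, $\kappa_v$ for the local field, its ring of integers and its residue field at $v$, and $\AAA\supset\ooo$ for the ad\`eles and the integral ad\`eles.

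\subsubsection{Hitchin moduli stacks}
An element $\sigma\in T(k)$ is \emph{elliptic} if its connected centralizer $G_\sigma^0$ is semisimple. Following \cite{Yu}, the groups $H=G_\sigma^0$ with $\sigma$ elliptic are called \emph{split elliptic coendoscopic groups}. For such an $H$, put $\car_H=\hhh\sslash H=\ttt\sslash W_H$ and
\[\Rt_H=\ttt^{H\text{-}\mathrm{reg}}\times\prod_{v\in S'}\mathrm{R}_{\kappa_v|k}\,\car_H .\]
The maps $\car_H\to\car_G$ induce a finite morphism $\widetilde\pi_{H,G}$ to $\Rt_G$, defined where the first component is $G$-regular.

For $o=(o_v)_{v\in S}\in\Rt_H(k)$, the stack $\Mt_H(o)$ classifies pairs $(\E,\phi)$, where $\E$ is an $H$-torsor on $X$ and $\phi$ is a section of $\Ad(\E)\otimes\omega_X(S)$ whose residue at each $v\in S$ has the same image as $o_v$ in $\car_H$. Fix $\xi\in X_*(T)\otimes\RR$ in general position, and let $\Mt^\xi_H(o)$ be the $\xi$-stable part in the sense of \cite{CL}. Both notions are recalled in \S\ref{stab}. The cardinality of a groupoid is $\sum_m 1/|\Aut(m)|$, the sum being over isomorphism classes. For any subgroup $H\supset T$ of $G$, put
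\[d(H)=(g-1)\dim H+\tfrac12\deg S\,(\dim H-r).\]
For coendoscopic $H$, this is the exponent $\frac12(\dim\mathcal{M}_H-\dim\mathcal{R}_H)$ of \cite{Yu}.

\subsubsection{Sum of multiplicities}
For $v\in S$, let $T_v$ be a maximal torus of $G_{\kappa_v}$ and let $\theta_v$ be an absolutely regular character of $T_v(\kappa_v)$. We only use that $\theta_v$ is in general position: its stabilizer in $N_G(T_v)(\kappa_v)$ is $T_v(\kappa_v)$. For a reductive group $C$ over $\kappa_v$, put $\epsilon(C)=(-1)^{\mathrm{rk}_{\kappa_v}C}$. Then $\rho_v=\epsilon(G)\epsilon(T_v)R_{T_v}^G\theta_v$ is an irreducible representation of $G(\kappa_v)$. Let $\rho$ be the inflation of $\bigotimes_{v\in S}\rho_v$ to $G(\ooo)$. Write the space of cusp forms on $G(F)\backslash G(\AAA)$ as $\bigoplus m_\pi\pi$. We want to compute
\[\mathcal{N}(\rho)=\sum_{\pi:\,\pi_\rho\neq0}m_\pi ,\]
where $\pi_\rho$ is the $\rho$-isotypic subspace. As in \cite[\S5.1]{Yu}, $\rho$ is a \emph{cuspidal filter} if it occurs in no representation parabolically induced from an automorphic representation of a proper Levi subgroup.

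Suppose that $T_\infty=T$. Take any regular elements $t_v\in\ttt_v(\kappa_v)$ for $v\in S$, and let $o_G\in\Rt_G(k)$ be their image. Let $\Omega_v$ be the $G(\kappa_v)$-orbit of $t_v$. The centralizer $T_Y$ of $Y=\Ad(\gamma)t_v\in\Omega_v$ carries the character $\theta_Y(s)=\theta_v(\gamma^{-1}s\gamma)$, which does not depend on $\gamma$. For semisimple $s\in G(\kappa_v)$, put $\epsilon_v(s)=\epsilon(G)\epsilon(G_s^0)$.

Let $m=(\E,\phi)\in\Mt_G(o_G)(k)$. An automorphism $s$ of $m$ is determined by its value $\sigma\in T(k)$ at $\infty$, taken in a frame where $\res_\infty\phi=t_\infty$ (Lemma \ref{rigid}). We thus regard $\Aut(m)$ as a subgroup of $T(k)$, and put
\[\vartheta(m,\sigma)=\prod_{v\in S'}\epsilon_v(s_v)\,\theta_{\res_v\phi}(s_v).\]
The frames of $\E$ in which $s$ equals $\sigma$ form a $G_\sigma$-torsor $\E_\sigma$ (see \S\ref{unwind}). We call the pair $(m,\sigma)$ \emph{twisted} if the \'etale covering $\E_\sigma/G_\sigma^0\to X$ is non-trivial.

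Finally, let $H$ be a split elliptic coendoscopic group and $o\in\widetilde\pi_{H,G}^{-1}(o_G)(k)$. By Lang's theorem, each $o_v$ with $v\in S'$ is the image of some $Y_v\in\Omega_v\cap\hhh$, unique up to $H(\kappa_v)$. Put $\mathcal{S}_H=\{\sigma\in T(k)\mid G_\sigma^0=H\}$ and
\begin{equation}\label{nHo}
n_{H,o}=\sum_{w\in N_W(H)\backslash W}\ \sum_{\sigma\in\mathcal{S}_H}\theta_\infty(w^{-1}\sigma w)\prod_{v\in S'}\theta_{Y_v}(\sigma).
\end{equation}
Here $N_W(H)$ is the stabilizer of $H$ in $W$, and $w$ runs over a fixed set of representatives. These are the coefficients of \cite[\S5.4]{Yu}, with all the characters evaluated at the same $\sigma$. Replacing $\sigma$ by $\sigma^{-1}$ throughout does not change them.

\begin{atheorem}\label{main}
If the character $\prod_{v\in S}\theta_v|_{Z_G(k)}$ is non-trivial, then $\mathcal{N}(\rho)=0$.

Assume that this character is trivial, that $T_\infty=T$, and that $\rho$ is a cuspidal filter. Then, for every $o_G$ as above,
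\begin{equation}\label{stringy}
\mathcal{N}(\rho)=\sum_{m\in\Mt^\xi_G(o_G)(k)}\frac1{|\Aut(m)|}\sum_{\sigma\in\Aut(m)}q^{-d(G_\sigma)}\,\theta_\infty(\sigma)\,\vartheta(m,\sigma).
\end{equation}
If $\mathcal{T}$ denotes the contribution of the twisted pairs to this sum, then
\begin{equation}\label{yuform}
\mathcal{N}(\rho)=\sum_Hq^{-d(H)}\sum_{o\in\widetilde\pi_{H,G}^{-1}(o_G)(k)}n_{H,o}\,|\Mt^\xi_H(o)(k)|\ +\ \mathcal{T},
\end{equation}
where $H$ runs over the split elliptic coendoscopic groups up to conjugacy. There is no twisted pair if $\gcd(|\pi_1(G)|,\,|\Pic^0(X)|,\,q-1)=1$. In particular, $\mathcal{T}=0$ if $G$ is simply connected or if $g=0$.

The $n_{H,o}$ are integers. With the integer $e$ of Proposition \ref{A1}, which depends only on the root system, they have the following properties.
\begin{enumerate}
\item $n_{G,o_G}=|Z_G(k)|$.
\item $\sum_{H,o}|n_{H,o}|\leq e^r|W|^{\deg S-1}$.
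\item Suppose that $S\subseteq X(k)$, that every $T_v$ is split, and that $e$ divides $q-1$. Then every split elliptic coendoscopic group over $\bar k$ already occurs over $k$, and $\widetilde\pi_{H,G}^{-1}(o_G)$ is a constant scheme. If each $\theta_v$ is an element of $X^*(T_v)$ followed by a character $\psi_v$ of $\bar k^\times$, then $n_{H,o}$ does not change when $k$ is replaced by a finite extension.
\end{enumerate}
\end{atheorem}

\begin{aremark}
The hypotheses of the formula are those of \cite[Theorem 1.1]{Yu}. The statement differs from the one printed there in two places, and both changes are necessary. First, \eqref{yuform} is asserted there without $\mathcal{T}$ for every $G$. Appendix \ref{AppB} shows that this fails for $PGL_2$. Second, the explicit condition on $q-1$ given there for (3) lacks a factor $2$ in types $F_4$ and $E_8$ (Remark \ref{A2}). In the other types it implies ours.
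\end{aremark}

\subsection{Some auxiliary results}
The proof has two main steps. Both concern the groupoid $\mathcal{B}$ of $G$-torsors with a Borel reduction at $\infty$, to which $\Mt_G(o_G)(k)$ maps.

The first step, Theorem \ref{identity}, is an identity for a single $P\in\mathcal{B}$. For each Levi subgroup $L$ one forms a sum over the automorphisms, and a sum over the Higgs fields, of the $L$-reductions of $P$. The two become equal after summing over $L$ against a M\"obius function. For a cuspidal filter, only $L=G$ contributes to the first sum. For a stable Higgs bundle, only $L=G$ contributes to the second.

The second step, Theorem \ref{summation}, discards the unstable Higgs bundles. Suppose that a function on $\Mt_G(o_G)(k)$ is invariant under Hecke modifications at $\infty$, and that its push-forward to $\mathcal{B}$ has finite support. Then the total mass of the push-forward is the sum of the function over the $\xi$-stable locus.

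Several ideas are borrowed. The Iwahori level at $\infty$, and the use of Springer's hypothesis to pass to the Lie algebra, are Yu's. The polytope attached to a Higgs bundle is that of Chaudouard and Laumon \cite{CL}. Reading a count from a polynomial in a truncation parameter is Arthur's device \cite{Ar}, which Chaudouard \cite{Ch} applied to Higgs bundles.

The published results that we quote are the basic formulas of Deligne--Lusztig theory, Springer's hypothesis, the Moy--Prasad description of supercuspidal representations of depth zero, Harder's theorems on cusp forms and Galois cohomology, and the rationality of zeta functions. Each is stated where it is used. We use no result of \cite{Yu}, and only definitions from \cite{CL}.

\subsection{Outline of the article}
Section \ref{S2} contains the preparations over finite fields. Sections \ref{S3} and \ref{S4} carry out the two steps above. Theorem \ref{main} is proved in Section \ref{S5}. Appendix \ref{AppA} records two facts on coendoscopic groups, and Appendix \ref{AppB} gives the example with $\mathcal{T}\neq0$.

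\section{Reductive groups over finite fields}\label{S2}

\subsection{Notation}
Fix a Borel subgroup $B=TN$, and let $\Phi$ be the set of roots. Lie algebras are denoted by gothic letters, centralizers by subscripts, and fixed points by superscripts. Let $\mathcal{L}$ be the set of Levi subgroups containing $T$. It is closed under intersection.

Since $p$ is very good, $\ggg$ has a non-degenerate invariant symmetric form $\langle\cdot,\cdot\rangle$ over $k$. Moreover, for $y\in\ttt$ the centralizer $G_y$ belongs to $\mathcal{L}$, its Lie algebra is the kernel of $\mathrm{ad}\,y$, and $G_y\neq G$ if $y\neq0$ (see \cite{SS,St}). We fix a non-trivial character $\ee$ of $k$ and put $\ee_v=\ee\circ\Tr_{\kappa_v|k}$.

We will use the following standard fact. Let $U$ be the unipotent radical of a parabolic subgroup $MU$ of some $L\in\mathcal{L}$. Alternatively, let $M=T$ and let $U\subset N$ be generated by root groups. If $x\in\mmm$ and $\mathrm{ad}\,x$ is invertible on $\uuu$, then
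\begin{equation}\label{unip}
U\longrightarrow x+\uuu,\qquad u\longmapsto\Ad(u)x
\end{equation}
is an isomorphism.

\subsection{The M\"obius function}
Define $\mu:\mathcal{L}\to\ZZ$ by $\mu(G)=1$ and $\sum_{L\supset M}\mu(L)=0$ for $M\neq G$. The following is Weisner's theorem \cite{We}.

\begin{lemm}\label{weisner}
If $L_0\in\mathcal{L}$ is different from $G$, then $\sum_{L}\mu(L)h(L\cap L_0)=0$ for every function $h$ on $\mathcal{L}$.
\end{lemm}
\begin{proof}
By linearity, we may take for $h$ the characteristic function of $\{L\mid L\supset M\}$, for some $M\in\mathcal{L}$. If $M\not\subset L_0$, every term vanishes. Otherwise $M\neq G$, and the sum is $\sum_{L\supset M}\mu(L)=0$.
\end{proof}

\subsection{Characters as Fourier transforms}
A \emph{quasi-logarithm} of a reductive group $C$ is a conjugation equivariant morphism $C\to\mathrm{Lie}(C)$ that sends $1$ to $0$ and whose differential at $1$ is the identity. The simply connected covering $G^{sc}$ has one over $k$, and it maps the unipotent variety isomorphically onto the nilpotent variety (\cite[9.3]{BR}, \cite[1.8.12]{KV}). The \'etale isogeny $G^{sc}\to G$ identifies the unipotent varieties and the Lie algebras. We obtain a $G$-equivariant isomorphism $\log$ from the unipotent variety of $G$ to the nilpotent variety of $\ggg$. Considering the points fixed or contracted by cocharacters, we see that it matches the unipotent elements of each $L\in\mathcal{L}$ with the nilpotent elements of $\lll$, and $N$ with $\nnn$.

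Springer's hypothesis (\cite{Ka}, \cite[Theorem A.1]{KV}) is the following statement. Let $C$ be a connected reductive group over $\kappa_v$, with a quasi-logarithm $\log$ and a non-degenerate invariant form. Let $Y\in\mathrm{Lie}(C)(\kappa_v)$ have a maximal torus $T_Y$ as its centralizer. Then the Green function is given, for unipotent $u\in C(\kappa_v)$, by
\begin{equation}\label{springer}
Q^C_{T_Y}(u)=\epsilon(C)\epsilon(T_Y)\,|\kappa_v|^{-\frac12\dim(C/T_Y)}\sum_{Y'\in\Ad(C(\kappa_v))Y}\ee_v(\langle Y',\log u\rangle).
\end{equation}
We apply it to $C=L_s^0$, for $L\in\mathcal{L}$ and $s\in L(\kappa_v)$ semisimple. This is legitimate with our map $\log$. Indeed, the quasi-logarithm of $G^{sc}$ restricts to one of the identity component of the preimage of $C$, and this covering changes neither side of \eqref{springer}.

For $v\in S$, $L\in\mathcal{L}$, semisimple $s\in L(\kappa_v)$ and $x\in\lll^s(\kappa_v)$, define
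\[\Theta_v^L(s,x)=\epsilon_v(s)\,|\kappa_v|^{-\frac12(\dim L_s-r)}\sum_{Y\in\Omega_v\cap\lll^s}\theta_Y(s)\,\ee_v(\langle Y,x\rangle).\]
This is invariant under simultaneous conjugation of $s$ and $x$ by $L(\kappa_v)$. Let $\rho_v^L$ be the representation of $L(\kappa_v)$ on the $U(\kappa_v)$-invariants of $\rho_v$, where $LU$ is a parabolic subgroup with Levi factor $L$.

\begin{prop}\label{kirillov}
The representation $\rho_v^L$ is multiplicity free. Its trace at an element with Jordan decomposition $su$ is $\Theta^L_v(s,\log u)$.
\end{prop}
\begin{proof}
The Mackey formula \cite[Theorem 11.13]{DM} reads
\[\rho_v^L=\sum_{Y\in(\Omega_v\cap\lll)/L(\kappa_v)}\epsilon(G)\epsilon(T_Y)R^L_{T_Y}\theta_Y .\]
Since $\theta_v$ is in general position, $Y\in\Omega_v$ is determined by the pair $(T_Y,\theta_Y)$. By the orthogonality relations \cite[Theorem 6.8]{DL}, the summands are therefore orthonormal. This proves the first assertion.

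The character formula \cite[Theorem 4.2]{DL} now gives
\[\Tr\rho_v^L(su)=\sum_{Y\in(\Omega_v\cap\lll^s)/L_s^0(\kappa_v)}\epsilon(G)\epsilon(T_Y)\,\theta_Y(s)\,Q^{L_s^0}_{T_Y}(u).\]
We insert \eqref{springer}. The signs agree because $L_s^0$ is the centralizer of a split torus in $G_s^0$, so that $\epsilon(L_s^0)=\epsilon(G_s^0)$.
\end{proof}

The next lemma is Harish-Chandra descent in its simplest form.

\begin{lemm}\label{descent}
Let $y\in\ttt(k)$ and $M=L\cap G_y$. Let $s\in M(\kappa_v)$ be semisimple, and let $x\in\mmm^s(\kappa_v)$ be such that $x-y$ is nilpotent. Then $\Theta_v^L(s,x)=\Theta_v^M(s,x)$.
\end{lemm}
\begin{proof}
Choose a parabolic subgroup $MU$ of $L$. Taking $s$-fixed points in \eqref{unip}, we get $\Ad(U^s(\kappa_v))x=x+\uuu^s(\kappa_v)$. So $\Theta^L_v(s,\cdot)$ is constant on this coset. Averaging over it removes all $Y$ except those orthogonal to $\uuu^s$, that is, those in $\mmm^s\oplus\uuu^s$.

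An element $Y=Y'+Y''$ of $\mmm^s\oplus\uuu^s$ has the same image as $Y'$ in $\car_G$. Hence $Y\in\Omega_v$ if and only if $Y'\in\Omega_v$. In that case $Y$ is $U^s(\kappa_v)$-conjugate to $Y'$, again by \eqref{unip}, so $\theta_Y(s)=\theta_{Y'}(s)$. Also $\langle Y,x\rangle=\langle Y',x\rangle$. The sum for $L$ is therefore $|\uuu^s(\kappa_v)|$ times the sum for $M$. We conclude because $2\dim\uuu^s=\dim L_s-\dim M_s$.
\end{proof}

\section{Reduction of automorphisms to Higgs fields}\label{S3}

\subsection{Notation}
An object $P=(\E,b)$ of $\mathcal{B}$ consists of a $G$-torsor $\E$ on $X$ and a $B$-subtorsor $b$ of the fiber $\E_\infty$. Values at $\infty$ are read in a frame belonging to $b$. An element $\gamma$ of the finite group $\Aut(P)$ has value in $B(k)$ at $\infty$. We write $\bar\gamma$ for the image of this value in $T(k)$. By Lang's theorem, a torsor under a connected group has rational frames at every closed point. We use them to evaluate invariant functions such as $\Theta^L_v$.

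Let $H\supset T$ be a Levi or parabolic subgroup. An \emph{$H$-reduction of $P$} is an $H$-subtorsor $\E_H\subset\E$ whose fiber at $\infty$ meets $b$. For $L\in\mathcal{L}$ the variety $G/L$ is affine. Hence the $L$-reductions of $P$ are the $k$-points of a scheme of finite type, and they are finite in number.

A \emph{Higgs field on $P$} is a section $\phi$ of $\Ad(\E)\otimes\omega_X(S)$ such that $\res_\infty\phi\in t_\infty+\nnn$ and $\res_v\phi\in\Omega_v$ for $v\in S'$. Since $t_\infty$ is regular, $\phi$ determines $b$. So the groupoid of pairs $(P,\phi)$ is
\[\mathcal{M}:=\Mt_G(o_G)(k).\]

Every morphism from $X$ to an affine variety is constant. In particular, a global section of $\Ad(\E_L)$ has constant image in $\lll\sslash L$. It is nilpotent everywhere as soon as it is nilpotent at $\infty$.

\begin{lemm}\label{split}
Let $\E_L$ be an $L$-reduction of $P$, let $y\in\ttt(k)$, and put $M=L\cap G_y$. Let $x$ be a global section of $\Ad(\E_L)$ with $x_\infty\in y+\nnn$. Then there is a unique $M$-reduction $\E_M\subset\E_L$ of $P$ such that $x$ lies in $\Ad(\E_M)$. In every frame of $\E_M$, the element $x-y$ is nilpotent.
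\end{lemm}
\begin{proof}
The restricted Lie algebra $H^0(X,\Ad(\E_L))$ is finite. So for $n$ divisible enough, the global section $z=x^{[p]^n}$ is the semisimple part of $x$ at every point. At $\infty$ it is $(B\cap L)$-conjugate to $y$. Its image in $\lll\sslash L$ is constant, so it takes its values in the closed orbit $\Ad(L)y\cong L/M$. The frames of $\E_L$ in which $z=y$ therefore form an $M$-reduction with the required properties.

Conversely, let $\E_M$ be as in the statement. The central element $y$ of $\mmm$ defines a section of $\Ad(\E_M)$ that commutes with $x$. The section $x-y$ is nilpotent at $\infty$, hence everywhere. So $z=y$ in the frames of $\E_M$, which proves uniqueness.
\end{proof}

\subsection{An identity for a single bundle}
Fix $P\in\mathcal{B}$ and $\sigma\in T(k)$. For $L\in\mathcal{L}$, let $\mathcal{D}_L$ be the set of pairs $(\E_L,s)$, where $\E_L$ is an $L$-reduction of $P$ and $s\in\Aut(P)$ has order prime to $p$, preserves $\E_L$, and satisfies $\bar s=\sigma$. For $y\in\ttt(k)$, put
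\begin{align*}
K_L(P,\sigma,y)&=\sum_{(\E_L,s)\in\mathcal{D}_L}\ \sum_x\ \prod_{v\in S'}\Theta_v^L(s_v,x_v),\\
J_L(P,\sigma)&=q^{-d(L_\sigma)}\sum_{(\E_L,s)\in\mathcal{D}_L}\ \sum_\phi\ \prod_{v\in S'}\epsilon_v(s_v)\,\theta_{\res_v\phi}(s_v).
\end{align*}
Here $x$ runs over the global sections of $\Ad(\E_L)^s$ with $x_\infty\in y+\nnn$, and $\phi$ runs over the Higgs fields on $P$ that lie in $\Ad(\E_L)^s\otimes\omega_X(S)$.

\begin{theorem}\label{identity}
For every $P\in\mathcal{B}$ and $\sigma\in T(k)$, we have
\[\sum_{L\in\mathcal{L}}\mu(L)K_L(P,\sigma,0)=\sum_{L\in\mathcal{L}}\mu(L)J_L(P,\sigma).\]
\end{theorem}
\begin{proof}
Let $M=L\cap G_y$. Lemma \ref{split} gives a bijection $(\E_L,s,x)\mapsto(\E_M,s,x)$ between the indexing sets of $K_L(P,\sigma,y)$ and $K_M(P,\sigma,y)$. Note that $s$ preserves $\E_M$ by uniqueness. Corresponding terms are equal by Lemma \ref{descent}. Thus $K_L(P,\sigma,y)$ depends on $L$ only through $L\cap G_y$, and Lemma \ref{weisner} gives
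\[\sum_L\mu(L)K_L(P,\sigma,y)=0\qquad\text{for }y\neq0.\]
It is therefore enough to prove that, for each $L$,
\begin{equation}\label{serre}
\sum_{y\in\ttt(k)}\ee(\langle t_\infty,y\rangle)K_L(P,\sigma,y)=J_L(P,\sigma).
\end{equation}

Fix $(\E_L,s)\in\mathcal{D}_L$ and put $\mathcal{V}=\Ad(\E_L)^s$. This is a direct summand of $\Ad(\E_L)$ on which the invariant form is non-degenerate, so it has degree $0$. In a suitable frame of $b\cap\E_L$ we have $s_\infty=\sigma$, so its rank is $\dim L_\sigma$. Let $\mathcal{V}'\subset\mathcal{V}$ be the sheaf of sections whose value at $\infty$ lies in $\bbb$. By Riemann--Roch,
\[\chi(\mathcal{V}')=(1-g)\dim L_\sigma-\tfrac12(\dim L_\sigma-r).\]
The Serre dual of $\mathcal{V}'$ is the sheaf of sections of $\mathcal{V}\otimes\omega_X(\infty)$ with residue in $\nnn$.

Fix also $Y_v\in\Omega_v\cap\mathcal{V}_v$ for $v\in S'$, and consider the linear form
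\[l(x)=\langle t_\infty,x_\infty\rangle+\sum_{v\in S'}\Tr_{\kappa_v|k}\langle Y_v,x_v\rangle\]
on $H^0(X,\mathcal{V}')$. By Serre duality, $l$ is the obstruction to finding a section $\phi$ of $\mathcal{V}\otimes\omega_X(S)$ with $\res_\infty\phi\in t_\infty+\nnn$ and $\res_v\phi=Y_v$ for $v\in S'$. When $l=0$, there are $q^{h^1(\mathcal{V}')}$ such sections. In all cases,
\[\sum_{x\in H^0(X,\mathcal{V}')}\ee(l(x))=q^{\chi(\mathcal{V}')}\cdot\#\{\text{such }\phi\}.\]
Multiply by $\prod_{v\in S'}\epsilon_v(s_v)\,|\kappa_v|^{-\frac12(\dim L_\sigma-r)}\theta_{Y_v}(s_v)$, and sum over $(Y_v)$ and $(\E_L,s)$. The powers of $q$ on the right combine to $q^{-d(L_\sigma)}$, and we obtain \eqref{serre}.
\end{proof}

\section{The Hitchin moduli stack}\label{S4}

\subsection{Reductions and Hecke modifications}\label{hecke}
Let $m=(P,\phi)\in\mathcal{M}$, and let $H\supset T$ be a smooth connected subgroup of $G$. An \emph{$H$-reduction of $m$} is an $H$-subtorsor $\E_H\subset\E$ such that $\phi$ lies in $\Ad(\E_H)\otimes\omega_X(S)$ and $\res_\infty\phi=t_\infty$ in some frame of $\E_H$. If $H$ is a Levi or parabolic subgroup, this is the same as an $H$-reduction of $P$ that contains $\phi$, by \eqref{unip} applied to $N\cap H$.

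Let $\Delta=\mathrm{Spec}(\ooo_\infty)$, and let $\varpi$ be a uniformizer at $\infty$.

\begin{lemm}\label{rigid}
There is a unique $T$-subtorsor $\E_T\subset\E|_\Delta$ in whose frames $\phi$ has values in $\ttt$ and residue $t_\infty$. Every $H$-reduction of $m$ restricts to $\E_TH$ over $\Delta$, so there is at most one for each $H$. Every $s\in\Aut(m)$ acts on $\E_T$ by the constant $\bar s\in T(k)$, so $s\mapsto\bar s$ is injective.
\end{lemm}
\begin{proof}
The section $\varpi\phi/d\varpi$ is regular semisimple over $\Delta$. So the $T$-subtorsors in which $\phi$ has values in $\ttt$ are the sections of an \'etale $W$-covering of $\Delta$. The condition on the residue selects one rational point of the closed fiber, hence one section.

The morphism $H\times\ttt\to\hhh$, $(h,t)\mapsto\Ad(h)t$, is smooth at $(1,t_\infty)$. By Hensel's lemma, an $H$-reduction of $m$ has a frame over $\Delta$ in which $\phi$ has values in $\ttt$ and residue $t_\infty$. Hence it contains $\E_T$.

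Finally, $s$ preserves $\E_T$ and acts on it by an element of finite order of $T(\ooo_\infty)$. Such an element lies in $T(k)$.
\end{proof}

Let $\Lambda=X_*(T)$. For $\lambda\in\Lambda$, define $\lambda m$ by regluing $\E$ at $\infty$, so that a frame $\varepsilon$ of $\E_T$ is replaced by $\varepsilon\lambda(\varpi)^{-1}$. The expression of $\phi$ is the same in both frames. We therefore obtain an action of $\Lambda$ on $\mathcal{M}$, which changes nothing over $X-\{\infty\}$. By Lemma \ref{rigid}, the reductions of $m$ and of $\lambda m$ correspond to each other. For the same reason $\Aut(\lambda m)=\Aut(m)$ in $T(k)$, and $\vartheta(\lambda m,\sigma)=\vartheta(m,\sigma)$.

\subsection{Chaudouard--Laumon's $\xi$-stability}\label{stab}
For $\chi\in X^*(T)$, let $Q_\chi\supset T$ be the parabolic subgroup whose roots are the $\alpha$ with $\langle\chi,\alpha^\vee\rangle\geq0$. The character $\chi$ extends to $Q_\chi$. So a $Q_\chi$-torsor $\E_{Q_\chi}$ defines a line bundle $\chi_*\E_{Q_\chi}$. Consider the Minkowski sum $Z=\sum_{\alpha\in\Phi}[0,\alpha^\vee]\subset\Lambda\otimes\RR$ and its support function $\|\chi\|=\max_{z\in Z}\langle\chi,z\rangle$.

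Let $n\geq0$ be an integer. We say that $m\in\mathcal{M}$ (resp.\ $P\in\mathcal{B}$) is \emph{$n$-bounded} if
\begin{equation}\label{bounded}
\deg(\chi_*\E_{Q_\chi})+\langle\chi,\xi\rangle\leq n\|\chi\|
\end{equation}
for every $\chi\neq0$ and every $Q_\chi$-reduction $\E_{Q_\chi}$ of $m$ (resp.\ of $P$). The object $m$ is \emph{$\xi$-stable} if these inequalities hold strictly with $n=0$ \cite[\S6.1]{CL}. Let $\mathcal{M}^\xi$ be the groupoid of such objects.

The vector $\xi$ is \emph{in general position} if $\langle\chi,\xi\rangle\notin\ZZ$ whenever $\chi$ generates the character group of a maximal parabolic subgroup containing $T$. These $\chi$ are the primitive elements of $X^*(T)$ that are orthogonal to $r-1$ independent coroots. So the condition is $W$-invariant, and it passes to the split elliptic coendoscopic groups.

Under this condition, \emph{$0$-bounded is equivalent to $\xi$-stable}. Indeed, every $\chi\neq0$ is a positive combination of the generators attached to the maximal parabolic subgroups containing $Q_\chi$, and for these generators the left side of \eqref{bounded} cannot vanish.

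Note also that \emph{a $\xi$-stable object has no reduction to a proper Levi subgroup $L$}. Otherwise, for $0\neq\chi\in X^*(L)$, the left side of \eqref{bounded} would take opposite values at $\chi$ and at $-\chi$.

The $T$-subtorsors of the generic fiber of $\E$ in which $\phi$ has values in $\ttt$ form a $W$-torsor over $F$. After embedding a separable closure $F^s$ in $F_\infty^s$, we can view $\E_T$ as an $F^s$-point of this torsor. Its Galois orbit is $\E_TW_m$ for a subgroup $W_m$ of $W$. Put $X_m=X^*(T)^{W_m}$. The polytope of the next lemma is essentially that of \cite[\S5]{CL}.

\begin{lemm}\label{polytope}
The object $m$ has a $Q_\chi$-reduction if and only if $\chi\in X_m$. For such $\chi$, put $d_m(\chi)=\deg(\chi_*\E_{Q_\chi})$. Then $-d_m$ is the support function of a non-empty polytope $C_m\subset\Hom(X_m,\RR)$.
\end{lemm}
\begin{proof}
A parabolic reduction of the generic fiber extends uniquely to $X$. By Lemma \ref{rigid}, $m$ thus has a $Q_\chi$-reduction exactly when $\E_TQ_\chi$ is defined over $F$. This means that $W_m$ lies in the Weyl group of $Q_\chi$, which is the stabilizer of $\chi$.

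Let $M\in\mathcal{L}$ be the Levi subgroup whose coroots are those orthogonal to $X_m$. Let $\mathcal{Q}$ be the set of the $Q_\eta$, $\eta\in X_m$, that have Levi factor $M$. For $Q\in\mathcal{Q}$, the $Q$-reduction of $m$ defines a linear form $d_Q(\chi)=\deg(\chi_*\E_Q)$ on $X_m$. For each $\chi\in X_m$, some $Q\in\mathcal{Q}$ is contained in $Q_\chi$, and then $d_Q(\chi)=d_m(\chi)$. It suffices to show that $d_m(\chi)\leq d_Q(\chi)$ for all $Q\in\mathcal{Q}$. We can then take for $C_m$ the convex hull of the $-d_Q$.

Let $V$ be the simple $G$-module with extremal weight $\chi$. The weight line $V_\chi$ is stable under $Q_\chi\supset M$. The $Q$-module $V'$ generated by $V_\chi$ has a one-dimensional quotient of weight $\chi$, onto which $V_\chi$ maps isomorphically. Over $\Delta$, both $\E_{Q_\chi}$ and $\E_Q$ are induced from $\E_T$. Hence the subbundle $\E_{Q_\chi}\times^{Q_\chi}V_\chi$ of $\E\times^GV$ lies in $\E_Q\times^QV'$, and the resulting map of line bundles $\chi_*\E_{Q_\chi}\to\chi_*\E_Q$ is non-zero. This gives the inequality.
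\end{proof}

\subsection{Reduction theory}
The following lemma is a variant of Harder's reduction theory \cite{Ha69}.

\begin{lemm}\label{harder}
Every $P\in\mathcal{B}$ is $n$-bounded for some $n$, and for each $n$ there are finitely many $n$-bounded $P$ up to isomorphism.

Moreover, there is an integer $n_0$ with the following property. If $n\geq n_0$ and $P$ is not $n$-bounded, then \eqref{bounded} fails for a reduction $\E_Q$ of $P$ to a maximal parabolic subgroup such that
\begin{equation}\label{allhiggs}
H^0(X,\Ad(\E_Q)\otimes\omega_X(S))=H^0(X,\Ad(\E)\otimes\omega_X(S)).
\end{equation}
In particular, for $n\geq n_0$, an object $(P,\phi)$ is $n$-bounded if and only if $P$ is.
\end{lemm}
\begin{proof}
Every $G$-torsor on $X$ is generically trivial. Indeed, it is trivial over each $F_v$ by Lang's theorem. The kernel of $G^{sc}\to G$ is a product of groups $\mu_n$, so the generic fiber lifts to $G^{sc}$ by the Hasse principle for the Brauer group. Finally $H^1(F,G^{sc})=1$ by \cite{Ha75}. It follows that every parabolic reduction can be refined to a Borel reduction.

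Let $\E_B\subset\E$ be any $B$-subtorsor, with degree $\deg\E_B\in\Lambda$. By the Bruhat decomposition, there is a unique $w\in W$ such that $\E_Bw^{-1}$ meets $b$. Put $\delta(\E_B)=\deg\E_B+w^{-1}\xi$. For $\chi$ dominant, $\langle\chi,\delta(\E_B)\rangle$ is the left side of \eqref{bounded} for $w\chi$ and the reduction $\E_BQ_\chi w^{-1}$. It depends only on $\E_BQ_\chi$. Also $\|w\chi\|=\langle\chi,\nu\rangle$, where $\nu$ is the sum of the positive coroots. So $P$ is $n$-bounded if and only if $\delta(\E_B)\leq n\nu$ for all $\E_B$, where $\leq$ is the order defined by the real cone spanned by the simple coroots.

The line subbundles of a given vector bundle have degrees bounded above. Hence the $\delta(\E_B)$ are bounded above, which proves the first assertion. They lie in the discrete set $\Lambda+W\xi$, so each of them is dominated by a maximal one.

Let $c=2g+\max_{\alpha\in\Phi}\langle\alpha,\xi\rangle$. We claim that if $\delta=\delta(\E_B)$ is maximal, then
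\begin{equation}\label{almostdom}
\langle\alpha,\delta\rangle\geq-c\qquad\text{for every simple root }\alpha.
\end{equation}
Let $P_\alpha\supset B$ be the parabolic subgroup of semisimple rank one attached to $\alpha$. The $B$-subtorsors $\E'_B$ of $\E_BP_\alpha$ are the sections of a $\mathbb{P}^1$-bundle. They correspond to the line subbundles $\mathcal{F}'$ of a rank two bundle $\mathcal{F}$, and $\langle\alpha,\deg\E_B'\rangle=2\deg\mathcal{F}'-\deg\mathcal{F}$. By Riemann--Roch, this is at least $-2g$ for some $\mathcal{F}'$. Then $\langle\alpha,\delta(\E'_B)\rangle\geq-c$. But $\delta(\E_B')-\delta$ is a real multiple of $\alpha^\vee$, and this multiple is $\leq0$ by maximality. The claim follows.

If $P$ is $n$-bounded, then \eqref{almostdom} and $\delta\leq n\nu$ leave finitely many values for $\deg\E_B$. There are finitely many $B$-torsors of each degree, whence the finiteness assertion.

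If $P$ is not $n$-bounded, choose a maximal $\delta=\delta(\E_B)$ with $\delta\not\leq n\nu$. Write $\delta-n\nu=a_+-a_-$, where $a_\pm$ are non-negative combinations of simple coroots with disjoint supports. Then $a_+\neq0$ has positive length, so some $\alpha$ in its support satisfies $\langle\alpha,a_+\rangle>0$. As $\langle\alpha,a_-\rangle\leq0$, we get $\langle\alpha,\delta\rangle>2n$.

Let $Q\supset B$ be the maximal parabolic subgroup attached to $\alpha$. Since $\alpha^\vee$ occurs in $a_+$, the reduction $\E_BQw^{-1}$ violates \eqref{bounded}. The bundle $\E_B\times^B(\ggg/\mathfrak{q})$ is filtered by line bundles of degrees $-\langle\beta,\deg\E_B\rangle$, where $\beta$ runs over the positive roots that involve $\alpha$. By \eqref{almostdom}, these degrees are at most $c'-2n$, with $c'$ independent of $P$. If $2n>c'+\deg\omega_X(S)$, this bundle has no non-zero section after twisting by $\omega_X(S)$. This proves \eqref{allhiggs}.
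\end{proof}

\subsection{Summation over the stable locus}
We need a special case of McMullen's polynomiality theorem \cite{McM}, which has a direct proof.

\begin{lemm}\label{lattice}
Let $\Gamma$ be a lattice, $C\subset\Gamma\otimes\RR$ a compact convex set, and $a_1,\dots,a_j\in\Gamma$. The number of points of $\Gamma$ in $C+n\sum_i[0,a_i]$ is given by one polynomial in $n$, for all integers $n\geq0$.
\end{lemm}
\begin{proof}
We use induction on $j$. We may assume that $a_j=ha$, with $a$ primitive and $h>0$. Put $C'=C+n\sum_{i<j}[0,a_i]$. Consider the lines of direction $a$ that meet both $\Gamma$ and $C'$. When $[0,na_j]$ is added to $C'$, each of them gains exactly $nh$ lattice points. The number of these lines is the number of points of $\Gamma/\ZZ a$ in the image of $C'$. By induction, this number and $|\Gamma\cap C'|$ are polynomial in $n$.
\end{proof}

For a function $f$ on the isomorphism classes of $\mathcal{M}$, put $f^\flat(P)=\sum_\phi f(P,\phi)$, where $\phi$ runs over the Higgs fields on $P$.

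\begin{theorem}\label{summation}
Suppose that $f$ is $\Lambda$-invariant and that $f^\flat$ has finite support. Then
\[\sum_{P\in\mathcal{B}}\frac{f^\flat(P)}{|\Aut(P)|}=\sum_{m\in\mathcal{M}^\xi}\frac{f(m)}{|\Aut(m)|}.\]
\end{theorem}
\begin{proof}
Let $I(n)$ be the sum of $f(m)/|\Aut(m)|$ over the $n$-bounded objects $m$. By Lemma \ref{harder}, this is a finite sum, and it equals the left side for all large $n$. The right side is $I(0)$. So it suffices to show that $I(n)$ is a polynomial for $n\geq0$.

Fix $m$. As $X_m$ is saturated in $X^*(T)$, the map $\Lambda\to\Gamma=\Hom(X_m,\ZZ)$ is onto. Denote it, and its real extension, by a bar. We have $X_{\lambda m}=X_m$ and $d_{\lambda m}=d_m+\bar\lambda$. So $\lambda m\mapsto\bar\lambda$ is a well-defined map from the orbit of the class of $m$ onto $\Gamma$, and all its fibers have the same cardinality. By Lemma \ref{polytope},
\[\lambda m\text{ is $n$-bounded}\iff\bar\lambda\in C_m-\bar\xi+n\bar Z .\]

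Choose $n_1$ such that $n_1Z+\Lambda=\Lambda\otimes\RR$. Then every orbit contains an $n_1$-bounded object. There are finitely many such objects. Hence there are finitely many orbits, and the fibers above are finite. Both $f$ and $|\Aut(\cdot)|$ are constant on an orbit. So each orbit contributes to $I(n)$ a constant multiple of $|\Gamma\cap(C_m-\bar\xi+n\bar Z)|$, which is a polynomial by Lemma \ref{lattice}.
\end{proof}

We apply this to the following functions. For $\sigma\in T(k)$, put $f_\sigma(m)=0$ if $\sigma\notin\Aut(m)$, and otherwise
\[f_\sigma(m)=\vartheta(m,\sigma)\sum_{\substack{L\in\mathcal{L}\\ m\text{ has an $L$-reduction}}}\mu(L)\,q^{-d(L_\sigma)} .\]
By \S\ref{hecke}, $f_\sigma$ is $\Lambda$-invariant. If $m$ is $\xi$-stable, only the term $L=G$ is present. By Lemma \ref{rigid}, an $L$-reduction of $m$ is unique, and every automorphism of $m$ has order prime to $p$ and preserves it. Therefore Theorem \ref{identity} gives
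\begin{equation}\label{flat}
f_\sigma^\flat(P)=\sum_L\mu(L)J_L(P,\sigma)=\sum_L\mu(L)K_L(P,\sigma,0).
\end{equation}

The next result is needed only to group conjugate subgroups $H$ together in \eqref{yuform}.

\begin{coro}\label{indep}
The number $|\mathcal{M}^\xi|$ depends neither on $\xi$ in general position nor on the regular element $t_\infty\in\ttt(k)$.
\end{coro}
\begin{proof}
Take $\sigma=1$, so that $s=1$ and the $\theta_v$ play no role. The last member of \eqref{flat} involves neither $\xi$ nor $t_\infty$, and $f_1=q^{-d(G)}$ on $\mathcal{M}^\xi$. By Theorem \ref{summation}, it suffices to show that $f_1^\flat$ has finite support. We show that $f_1^\flat(P)=0$ if $P$ is not $n_0$-bounded.

Let $a_j$ be the number $f_1^\flat(P)$ computed after base change to $\mathbb{F}_{q^j}$. We have
\[a_j=\sum_L\mu(L)\,q^{-jd(L)}\,|\mathcal{Y}_L(\mathbb{F}_{q^j})|,\]
where $\mathcal{Y}_L$ is the $k$-scheme of finite type of pairs $(\E_L,\phi)$. By the rationality of zeta functions \cite{Dw}, the sequence $(a_j)_{j\geq1}$ is a linear combination of sequences $(z^j)_{j\geq1}$ with $z\in\mathbb{C}^\times$. So it is enough to prove that $a_j=0$ for all large $j$.

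Let $\E_Q$ be as in \eqref{allhiggs}, and let $\chi$ generate $X^*(Q)$. Since $\chi$ is primitive in $X^*(T)$, its differential $d\chi$ is non-zero on $\ttt$. For a Higgs field $\phi$ on $P$ over any extension of $k$, we have a differential form $d\chi(\phi)$. Its residue at $\infty$ is $d\chi(t_\infty)$. Its other residues are values of $d\chi$ at the finitely many elements of $\ttt(\bar k)$ with the prescribed images in $\car_G$. By the residue theorem, $d\chi(t_\infty)$ lies in a finite set $\Sigma\subset\bar k$ that depends only on $\chi$ and $(t_v)_{v\in S'}$.

For $j$ large, there is a regular $t'\in\ttt(\mathbb{F}_{q^j})$ with $d\chi(t')\notin\Sigma$. By \eqref{flat} over $\mathbb{F}_{q^j}$, we may compute $a_j$ with $t'$ in place of $t_\infty$. There is then no Higgs field on $P$, so $a_j=0$.
\end{proof}

\section{Sum of multiplicities of cuspidal automorphic representations}\label{S5}

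The group $Z_G(k)$ lies in $G(F)\cap G(\ooo)$ and is central. It acts trivially on automorphic forms, and it acts on $\rho$ by $\prod_v\theta_v$. This proves the first assertion of Theorem \ref{main}. From now on, $T_\infty=T$ and $\rho$ is a cuspidal filter.

\subsection{Local multiplicity one}

\begin{lemm}\label{multone}
For $v\in S$ and every irreducible smooth representation $\pi_v$ of $G(F_v)$, we have $\dim\Hom_{G(\ooo_v)}(\rho_v,\pi_v)\leq1$.
\end{lemm}
\begin{proof}
Embed $\pi_v$ in a representation parabolically induced from an irreducible supercuspidal representation $\pi'$ of $L(F_v)$, with $L\in\mathcal{L}$. Let $K_+$ be the kernel of $L(\ooo_v)\to L(\kappa_v)$. By the Iwasawa decomposition and Frobenius reciprocity,
\[\Hom_{G(\ooo_v)}(\rho_v,\pi_v)\subset\Hom_{L(\kappa_v)}(\rho_v^L,(\pi')^{K_+}).\]
Since $\rho_v^L$ is multiplicity free (Proposition \ref{kirillov}), it suffices to see that $(\pi')^{K_+}$ is zero or irreducible.

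Let $\eta$ be an irreducible constituent of it. By \cite[6.6--6.8]{MP}, $\eta$ is cuspidal and $\pi'$ is compactly induced from an extension of $\eta$ to $Z_L(F_v)L(\ooo_v)$. Decompose $\pi'$ according to the Cartan decomposition. The double coset of a cocharacter $\lambda$ supports a $K_+$-fixed vector only if $\eta$ has a vector fixed by the unipotent radical of the parabolic subgroup defined by $\lambda$. This forces $\lambda$ to be central. Hence $(\pi')^{K_+}=\eta$.
\end{proof}

\subsection{The sum of multiplicities as a sum over bundles}

\begin{lemm}\label{filter}
If $Q=LU\supset T$ is a proper parabolic subgroup, then $\rho$ does not occur in the space of smooth functions on $L(F)U(\AAA)\backslash G(\AAA)$.
\end{lemm}
\begin{proof}
Suppose that $\varphi\neq0$ is such a function of type $\rho$, with $Q$ minimal. Its constant terms along smaller parabolic subgroups are of type $\rho$, so they vanish.

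Let $\Xi$ be the group of the $\lambda(\varpi)$, for $\lambda$ a central cocharacter of $L$. The fibers of the Harish-Chandra map $G(\AAA)\to\Hom(X^*(L),\ZZ)$ are $G(\ooo)$-stable, and $\Xi$ permutes them freely. Restrict $\varphi$ to a fiber on which it is non-zero. Extend it to the translates of this fiber by the rule $\varphi(zx)=\delta_Q^{1/2}(z)\varphi(x)$ for $z\in\Xi$, and by zero elsewhere. We obtain a non-zero vector of type $\rho$ in the representation induced from the cusp forms on $L(F)\Xi\backslash L(\AAA)$. These cusp forms are a direct sum of irreducible automorphic representations. This contradicts the hypothesis on $\rho$.
\end{proof}

Let $\mathcal{I}\subset G(\ooo)$ be the subgroup of elements whose reduction at $\infty$ lies in $B(k)$. Let $\tau$ be the representation $\theta_\infty\otimes\bigotimes_{v\in S'}\rho_v$ of $\mathcal{I}$, so that $\rho=\Ind_{\mathcal{I}}^{G(\ooo)}\tau$. Since $G$-torsors on $X$ are generically trivial, $\mathcal{B}$ is the groupoid $G(F)\backslash G(\AAA)/\mathcal{I}$. If $x$ represents $P$, then $\Aut(P)=x^{-1}G(F)x\cap\mathcal{I}$ acts on $\tau$.

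\begin{prop}\label{auto}
We have $\mathcal{N}(\rho)=\sum_{P\in\mathcal{B}}\dim\tau^{\Aut(P)}$, and only finitely many terms are non-zero. Moreover, for $P\in\mathcal{B}$ and $L\in\mathcal{L}$,
\[\sum_{\sigma\in T(k)}\theta_\infty(\sigma)K_L(P,\sigma,0)=
\begin{cases}|\Aut(P)|\dim\tau^{\Aut(P)}&\text{if }L=G,\\ 0&\text{if }L\neq G.\end{cases}\]
\end{prop}
\begin{proof}
By Lemma \ref{filter}, every function of type $\rho$ on $G(F)\backslash G(\AAA)$ is cuspidal. By \cite{Ha74}, the cusp forms of a given level have compact support and form a space of finite dimension. Lemma \ref{multone}, together with the uniqueness of spherical vectors outside $S$, gives
\[\mathcal{N}(\rho)=\dim\Hom_{\mathcal{I}}\big(\tau,C_c^\infty(G(F)\backslash G(\AAA))\big)<\infty.\]
As a representation of $\mathcal{I}$, this space of functions is $\bigoplus_P\Ind_{\Aut(P)}^{\mathcal{I}}1$. The first assertion follows.

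Fix an $L$-reduction $\E_L$ of $P$, and let $A\subset\Aut(P)$ be its stabilizer. Every element of $A$ is uniquely a commuting product $su$, where $s$ has order prime to $p$ and $u$ has order a power of $p$. For a given $s$, the possible $u$ are the automorphisms of $\E_L$ that commute with $s$, are everywhere unipotent, and satisfy $u_\infty\in N$. The map $\log$ identifies them with the global sections $x$ of $\Ad(\E_L)^s$ such that $x_\infty\in\nnn$, since these are everywhere nilpotent. By Proposition \ref{kirillov}, the contribution of $\E_L$ to the sum in the statement is therefore
\[\sum_{\gamma\in A}\theta_\infty(\bar\gamma)\prod_{v\in S'}\Tr\rho_v^L(\gamma_v)=|A|\dim\Big(\theta_\infty\otimes\bigotimes_{v\in S'}\rho_v^L\Big)^A .\]
This settles the case $L=G$.

Let $LU$ be a proper parabolic subgroup. Since $G(F)\to(G/L)(F)$ is onto, $\E_L$ is generically trivial. Together with $b\cap\E_L$, it is represented by some $x\in L(\AAA)$. We have
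\[x^{-1}L(F)U(\AAA)x\cap\mathcal{I}=A\ltimes(U(\AAA)\cap\mathcal{I}).\]
So the dimension above is the multiplicity of $\tau$ in the functions on $L(F)U(\AAA)\backslash G(\AAA)$ supported on the orbit $x\mathcal{I}$. It is zero by Lemma \ref{filter}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The formula \eqref{stringy}}
Put $f=\sum_\sigma\theta_\infty(\sigma)f_\sigma$. By \eqref{flat} and Proposition \ref{auto},
\[f^\flat(P)=|\Aut(P)|\dim\tau^{\Aut(P)} ,\]
and this function has finite support. Theorem \ref{summation} gives $\mathcal{N}(\rho)=\sum_{m\in\mathcal{M}^\xi}f(m)/|\Aut(m)|$. This is \eqref{stringy}.

\subsubsection{The twisted pairs}\label{unwind}
Let $s\in\Aut(m)$ and $\sigma=\bar s$. The automorphism $s$ is semisimple at every point, and its image in the adjoint quotient of $G$ is constant. So it takes its values in the closed conjugacy class $G/G_\sigma$. This shows that $\E_\sigma$ is a $G_\sigma$-torsor. It contains $\E_T$, and $\phi$ lies in $\Ad(\E_\sigma)\otimes\omega_X(S)$.

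The group $\pi_0(G_\sigma)$ is constant, because each component of $G_\sigma$ meets $N_G(T)(k)$. Centralizers of semisimple elements of $G^{sc}$ are connected \cite[2.11]{Hu}. So taking commutators with a lift of $\sigma$ embeds $\pi_0(G_\sigma)$ in the kernel of $G^{sc}\to G$, and the image is killed by $q-1$. Thus $\E_\sigma/G_\sigma^0\to X$ is an abelian \'etale covering in which $\infty$ splits. By class field theory, it corresponds to a homomorphism
\[\Pic^0(X)\cong\Pic(X)/\ZZ\infty\longrightarrow\pi_0(G_\sigma).\]
This homomorphism is trivial if $\gcd(|\pi_1(G)|,|\Pic^0(X)|,q-1)=1$.

\subsubsection{The untwisted pairs}
Fix $\sigma\in T(k)$ and put $H=G^0_\sigma$. By the above, $(m,\sigma)$ is an untwisted pair if and only if $m$ has an $H$-reduction $m_H$. If $\sigma$ is not elliptic, then $H$ lies in a proper Levi subgroup, and no such $m$ is $\xi$-stable.

Let $\sigma$ be elliptic. Since $H$-reductions are unique, $m\mapsto m_H$ is an equivalence from the groupoid of these $m$ to $\coprod_o\Mt_H(o)(k)$, where $o$ runs over $\widetilde\pi_{H,G}^{-1}(o_G)(k)$. By Proposition \ref{A1}, Sections \ref{S3} and \ref{S4} apply to $H$. The objects $m$ and $m_H$ have the same $\E_T$, hence the same $W_m$ and $X_m$. For $\chi\in X_m$, the $Q_\chi$-reduction of $m$ is induced from the $(Q_\chi\cap H)$-reduction of $m_H$, so $d_m=d_{m_H}$. Therefore $m$ is $\xi$-stable if and only if $m_H$ is.

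In a frame of $m_H$ at $v$, we have $s_v=\sigma$. As $H$ is split, $\epsilon_v(s_v)=1$. So $\vartheta(m,\sigma)=\prod_{v\in S'}\theta_{Y_v}(\sigma)$, with $Y_v$ as in \eqref{nHo}. The untwisted pairs thus contribute to \eqref{stringy} the amount
\[\sum_Hq^{-d(H)}\sum_o|\Mt^\xi_H(o)(k)|\sum_{\sigma\in\mathcal{S}_H}\theta_\infty(\sigma)\prod_{v\in S'}\theta_{Y_v}(\sigma),\]
where $H$ runs over all split elliptic coendoscopic groups.

Split maximal tori of $H$ are conjugate under $H(k)$. So the groups in this sum that are conjugate to a given $H$ are the $w^{-1}Hw$, for $w\in N_W(H)\backslash W$. Conjugation by a lift of $w$ to $N_G(T)(k)$ turns the terms of $w^{-1}Hw$ into those of $H$, except that $\theta_\infty(\sigma)$ becomes $\theta_\infty(w^{-1}\sigma w)$ and $(\xi,t_\infty)$ becomes $(w\xi,wt_\infty)$. By Corollary \ref{indep} for $H$, the second change has no effect. Summing over $w$ gives \eqref{yuform}.

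\subsubsection{Properties of the numbers $n_{H,o}$}
The inner sum in \eqref{nHo} is the sum over $\mathcal{S}_H$ of a character of $Z_H(k)$. The set $\mathcal{S}_H$ is stable under $\sigma\mapsto\sigma^j$ for $j$ prime to $|Z_H(k)|$. So this sum is an algebraic integer fixed by the Galois group, and $n_{H,o}\in\ZZ$.

For (1), we have $\mathcal{S}_G=Z_G(k)$, and the character is trivial by hypothesis.

For (2), the sum $\sum_H|N_W(H)\backslash W|\,|\mathcal{S}_H|$ is the number of elliptic elements of $T(k)$. It is at most $e^r$ by Proposition \ref{A1}. Each fiber $\widetilde\pi_{H,G}^{-1}(o_G)$ has at most $|W|^{\deg S-1}$ points.

For (3), Proposition \ref{A1} shows that every elliptic element of $T(\bar k)$ lies in $T(k)$. So neither the groups $H$ nor the sets $\mathcal{S}_H$ change under an extension of $k$. We may assume that $T_v=T$. The points of $\car_H$ above the image of $t_v$ are the images of the $w_vt_v$, for $w_v\in W_H\backslash W$, and they are all rational. For the corresponding $o$, we have $\theta_{Y_v}(\sigma)=\theta_v(w_v^{-1}\sigma w_v)$. Under the stated assumption on the $\theta_v$, no term of \eqref{nHo} depends on the field. This completes the proof of Theorem \ref{main}. \qed

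\appendix

\section{Split elliptic coendoscopic groups}\label{AppA}

\begin{aprop}\label{A1}
Let $e$ be the least common multiple of the following integers, taken over the irreducible components of $\Phi$:
\[\begin{array}{c|c|c|c|c|c|c|c|c}
A_n&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\\hline
n+1&4&4&8&18&24&60&12&6
\end{array}\]
If $\sigma\in T(\bar k)$ is elliptic and $H=G_\sigma^0$, then $Z_H$ is killed by $e$, and $p$ is very good for $H$.
\end{aprop}
\begin{proof}
Up to $W$, a base of the root system $\Phi_H$ is obtained by deleting one node from each component of the extended Dynkin diagram \cite[2.15]{Hu}. The character group $X^*(T)/\ZZ\Phi_H$ of $Z_H$ embeds in the quotient of the weight lattice by $\ZZ\Phi_H$. This quotient is a product over the components of $\Phi$. Each factor has order $fh$, where $f$ is the index of connection and $h$ is the coefficient of the deleted node in the highest root ($h=1$ for the added node). The table lists $f$ times the least common multiple of these coefficients. The last assertion is seen by inspecting the same diagrams.
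\end{proof}

\begin{aremark}\label{A2}
The table in \cite[Appendix A]{Yu} has $90$ for $E_8$ and $6$ for $F_4$, because only nodes with prime coefficient are considered there. In both types there is a node with coefficient $4$. It gives a group $H$ that is the connected centralizer only of elements of order $4$, and that does not occur over $k$ if $q\equiv3\pmod4$. Apart from the absence of these groups, (3) holds with that table. Indeed, in these two types $Z_H$ is generated by any $\sigma$ with $G_\sigma^0=H$, so a non-empty $\mathcal{S}_H$ does not grow with the field.
\end{aremark}

\section{The twisted term cannot be omitted}\label{AppB}

Let $G=PGL_2$ and $S=\{\infty\}$. Assume that $q\geq7$ is odd and that $|\Pic^0(X)|$ is even. For instance, $X$ can be an elliptic curve with a rational point of order $2$. Identify $T(k)$ with $k^\times$.

Every character $\theta$ of $k^\times$ with $\theta^2\neq1$ is absolutely regular. The associated representation $\rho_\theta$ is a cuspidal filter. Indeed, an id\`ele class character is trivial on $k^\times$, so it cannot be unramified outside $\infty$ and equal to $\theta^{\pm1}$ on $\ooo_\infty^\times$. The only split elliptic coendoscopic group is $G$, and $n_{G,o_G}=1$. Without $\mathcal{T}$, formula \eqref{yuform} would therefore make $\mathcal{N}(\rho_\theta)$ independent of $\theta$.

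\begin{aprop}
If $\theta$ is injective, then $\mathcal{N}(\rho_{\theta^2})>\mathcal{N}(\rho_\theta)$.
\end{aprop}
\begin{proof}
We use only the first assertion of Proposition \ref{auto}, which applies to both characters since $q\geq7$. It shows that the difference is the number of $P\in\mathcal{B}$ for which the image of $\Aut(P)$ in $T(k)$ is exactly $\{\pm1\}$. We construct such a $P$.

By class field theory, there is a connected \'etale double covering $h:X'\to X$ with two rational points $\infty',\infty''$ above $\infty$. The bundle $\mathcal{F}=h_*\ooo_{X'}(\infty')$ has rank $2$ and degree $1$. Its pull-back $\ooo_{X'}(\infty')\oplus\ooo_{X'}(\infty'')$ is semistable, so $\mathcal{F}$ is geometrically stable. An automorphism of $\mathbb{P}(\mathcal{F})$ comes from an isomorphism $\mathcal{F}\otimes\mathcal{J}\cong\mathcal{F}$, where $\mathcal{J}$ is a line bundle with trivial square. Its square comes from an automorphism of $\mathcal{F}$, which is scalar. So $\Aut(\mathbb{P}(\mathcal{F}))$ is killed by $2$.

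Now write $h_*\ooo_{X'}=\ooo_X\oplus\mathcal{J}$. The multiplication $\mathcal{F}\otimes\mathcal{J}\to\mathcal{F}$ defines an automorphism $s$ of $\mathbb{P}(\mathcal{F})$. It acts by opposite scalars on the two lines of $\mathcal{F}_\infty$ given by $\infty'$ and $\infty''$. Taking one of these lines for $b$ gives the required $P$.
\end{proof}

The automorphism $s$ gives an element of order $2$ of $G(F)$ that is conjugate into $G(\ooo_v)$ at every place. Its connected centralizer has splitting field $k(X')$, so it is not conjugate to an element of $G(k)$. Thus \cite[Theorem 2.4.1]{Yu} fails for $PGL_2$, and this is where the twisted pairs are lost in \cite{Yu}.

\begin{thebibliography}{CBVdB}

\bibitem[Ar]{Ar} J. Arthur, \emph{The trace formula in invariant form}, Ann. of Math. 114 (1981).

\bibitem[BR]{BR} P. Bardsley and R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. 51 (1985).

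\bibitem[Ch]{Ch} P.-H. Chaudouard, \emph{Sur le comptage des fibr\'es de Hitchin}, Ast\'erisque 369 (2015).

\bibitem[CL]{CL} P.-H. Chaudouard and G. Laumon, \emph{Le lemme fondamental pond\'er\'e. I. Constructions g\'eom\'etriques}, Compos. Math. 146 (2010).

\bibitem[CBVdB]{CBVdB} W. Crawley-Boevey and M. Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, Invent. Math. 155 (2004).

\bibitem[De]{De} P. Deligne, \emph{Comptage de faisceaux $l$-adiques}, Ast\'erisque 369 (2015).

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, Cambridge Univ. Press, 1991.

\bibitem[DGT]{DGT} G. Dobrovolska, V. Ginzburg and R. Travkin, \emph{Moduli spaces, indecomposable objects and potentials over a finite field}, arXiv:1612.01733.

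\bibitem[Dr]{Dr} V. Drinfeld, \emph{The number of two-dimensional irreducible representations of the fundamental group of a curve over a finite field}, Funct. Anal. Appl. 15 (1981).

\bibitem[Dw]{Dw} B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. 82 (1960).

\bibitem[Ha1]{Ha69} G. Harder, \emph{Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern}, Invent. Math. 7 (1969).

\bibitem[Ha2]{Ha74} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974).

\bibitem[Ha3]{Ha75} G. Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen. III}, J. Reine Angew. Math. 274/275 (1975).

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Conjugacy classes in semisimple algebraic groups}, Amer. Math. Soc., 1995.

\bibitem[JY]{JY} K. Jakob and Z. Yun, \emph{Counting absolutely indecomposable $G$-bundles}, arXiv:2412.19116.

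\bibitem[Ka]{Ka} D. Kazhdan, \emph{Proof of Springer's hypothesis}, Israel J. Math. 28 (1977).

\bibitem[KV]{KV} D. Kazhdan and Y. Varshavsky, \emph{Endoscopic decomposition of certain depth zero representations}, in Studies in Lie theory, Progr. Math. 243, Birkh\"auser, 2006.

\bibitem[Le]{Le} E. Letellier, \emph{Higgs bundles and indecomposable parabolic bundles over the projective line}, arXiv:1609.04875.

\bibitem[McM]{McM} P. McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. 35 (1977).

\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996).

\bibitem[Sch]{Sch} O. Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. 183 (2016).

\bibitem[SS]{SS} T. A. Springer and R. Steinberg, \emph{Conjugacy classes}, in Lecture Notes in Math. 131, Springer, 1970.

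\bibitem[St]{St} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975).

\bibitem[We]{We} L. Weisner, \emph{Abstract theory of inversion of finite series}, Trans. Amer. Math. Soc. 38 (1935).

\bibitem[Yu1]{Yu} H. Yu, \emph{Number of cuspidal automorphic representations and Hitchin's moduli spaces}, arXiv:2110.13858.

\bibitem[Yu2]{Yu2} H. Yu, \emph{$\ell$-adic local systems and Higgs bundles: the generic case}, arXiv:2304.06637.

\end{thebibliography}

\end{document}
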